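\documentclass[pre,preprint,amsmath,amsfonts]{revtex4}
\usepackage[utf8]{inputenc}

\begin{document}

\title{Specific heat of a nonlinear lattice with discrete breathers: a localization law and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice of any dimension with a sixth-order on-site potential is considered, and the total to kinetic energy ratio $c_V$ is related analytically to the localization parameter $L$. Simulations have suggested that discrete breathers (DBs) reduce this ratio for hard-type anharmonicity and increase it for soft-type anharmonicity. It is proved that during the modulational instability of a band-edge mode $c_V\simeq 2-3\alpha HL/\omega_*^4$, where $H$ is the energy, $\omega_*$ the mode frequency and $\alpha$ the quartic coefficient. If the particle energies stay below a small $\varepsilon$, the error is of order $\varepsilon$ times the peak value of the last term, up to times $\varepsilon^{-2}$, for any coupling and uniformly in the number of particles $N$. The difference from thermal equilibrium changes sign at an explicit value of $NL$. For the hard-type chain simulated earlier this value is 10, and solutions on both sides of it are given. Thus the rule inferred from simulations requires sufficiently strong localization. Bounds valid for large DBs and at all times are also derived.
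\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

A nonlinear lattice without defects can keep vibrational energy on a few sites for a long time. Such excitations are called discrete breathers (DBs)~\cite{ST,MA,FG}. They are hard to observe directly in crystals, so it is useful to know how they change macroscopic quantities such as the specific heat.

A convenient source of DBs is the modulational instability of a mode at the edge of the phonon band. It produces chaotic DBs, which decay as the lattice approaches thermal equilibrium~\cite{Cretegny,KL}. Singh et al.~\cite{Singh} followed this process numerically in a chain with an on-site potential, using the total to kinetic energy ratio $c_V$ as a measure of the specific heat. They found that $c_V$ has a minimum (hard-type anharmonicity) or a maximum (soft-type anharmonicity) when the localization parameter $L$ is largest. They concluded that DBs reduce the specific heat in the first case and increase it in the second. Similar simulations were carried out for the Fermi--Pasta--Ulam chain~\cite{FPU} and for a triangular lattice~\cite{Tri}. The explanation offered in~\cite{Singh,FPU} is qualitative. To our knowledge, no formula connecting $c_V$ with $L$ has been established, and the range of validity of the rule is not known.

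Several analytical ideas are relevant here. Kosevich and Lepri~\cite{KL} described the instability by an envelope equation and used its conserved energy and phonon number. For the nonlinear Schr\"odinger equation, these conservation laws tie the fourth moment of the field to its spectral width~\cite{Onorato}. That equation has been justified for oscillator chains on times of order $A^{-2}$, where $A$ is the amplitude~\cite{GM}. Normal forms and an almost conserved phonon number, with estimates uniform in the chain length, were constructed for weak coupling in~\cite{GPP,PP}. We use the same kind of construction, but the proximity to the band edge allows any coupling.

In this work we prove that the deviation of $c_V$ from its harmonic value is proportional to $L$, and we find the coefficient. The estimate reaches times of order $A^{-4}$. It yields a sharp condition for the rule of~\cite{Singh} and shows that the rule can fail. The model is described in Sec.~\ref{Model}. The relation between $c_V$ and $L$ is derived in Sec.~\ref{MI}, and the equilibrium value of $c_V$ in Sec.~\ref{Eq}. They are compared in Sec.~\ref{Hard} for hard-type and in Sec.~\ref{Soft} for soft-type anharmonicity. DBs of large amplitude are treated in Sec.~\ref{Large}, and Sec.~\ref{Concl} concludes.

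\section{The model and definitions}
\label{Model}

We consider $N$ particles of unit mass on a periodic $d$-dimensional cubic lattice with an even number of sites, at least four, along each side. The Hamiltonian is
\begin{equation}
H=K+P=\sum_n e_n,\qquad
e_n=\frac{p_n^2}{2}+\frac s4\sum_{n'\sim n}(u_{n'}-u_n)^2+U(u_n),
\end{equation}
where $K$ and $P$ are the kinetic and potential energies, $p_n=\dot u_n$, the inner sum runs over nearest neighbors, and
\begin{equation}
U(\xi)=k\xi^2+\alpha\xi^4+\beta\xi^6 .
\end{equation}
Here $s,k,\beta>0$. The anharmonicity is of hard type for $\alpha>0$ and of soft type for $\alpha<0$. In the latter case we assume $\alpha^2<3k\beta$. Then in both cases there is a single well, and
\begin{equation}\label{well}
\xi U'(\xi)\ge\kappa\xi^2\quad\text{for some }\kappa>0 .
\end{equation}
The chain of~\cite{Singh} is the special case
\begin{equation}\label{par}
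d=1,\quad s=1,\quad k=1/2,\quad \alpha=\pm1/24,\quad \beta=1/720 .
\end{equation}

The equations of motion are $\ddot u=-\Omega^2u-\rho(u)$, where $\rho(u)_n=4\alpha u_n^3+6\beta u_n^5$. The operator $\Omega$ multiplies the Fourier mode $q$ by the phonon frequency $\omega_q$,
\begin{equation}
\omega_q^2=2k+4s\sum_{a=1}^d\sin^2(q_a/2).
\end{equation}
We write $q_*$ for either band edge and $\omega_*$ for its frequency. For the $\Gamma$-point mode, $q_*=0$, $\omega_*=\omega_{\min}$, and we set $\sigma=1$. For the zone-boundary mode, $q_*=(\pi,\dots,\pi)$, $\omega_*=\omega_{\max}$, and $\sigma=-1$.

The energy per particle is $\bar H=H/N>0$. The localization parameter is
\begin{equation}
L=\frac{S}{H^2},\qquad S=\sum_ne_n^2 ,
\end{equation}
so that $NL\ge1$. The spread of a state away from the band edge is measured by
\begin{equation}
\Delta=\|Du\|_2^2+\|Dp\|_2^2,\qquad (D_au)_n=\sigma u_{n+a}-u_n ,
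\end{equation}
where $n+a$ is the neighbor of $n$ in direction $a$, and the norms include the sum over $a$.

The kinetic energy oscillates rapidly and has to be averaged. We fix a smooth function $w\ge0$ with support in $[0,1]$ and unit integral. For a time window $[t_0,t_0+\tau]$ we put
\begin{equation}\label{cv}
\langle F\rangle=\frac1\tau\int F(t)\,w\Big(\frac{t-t_0}{\tau}\Big)dt,\qquad
c_V=\frac{H}{\langle K\rangle}.
\end{equation}
Since $u\cdot\nabla P=2P+2G$ with $G=\sum_n(\alpha u_n^4+2\beta u_n^6)$, the classical virial identity takes the form
\begin{equation}\label{vir}
2K-H=G+\frac12\frac{d}{dt}(u\cdot p).
\end{equation}

Below, $c$, $C$ and the constants in $O(\cdot)$ may depend on $d,s,k,\alpha,\beta,w$ and on parameters declared fixed. They never depend on $N$ or on the solution.

\section{Modulational instability}
\label{MI}

Fix $B>0$ and consider initial conditions with
\begin{equation}\label{data}
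\Delta(0)\le B\,S(0).
\end{equation}
A band-edge mode of amplitude $A$ has $\Delta=0$. Condition~\eqref{data} also admits an arbitrary perturbation of size $O(A^2)$ on each site, and modulations of any depth on the length scale $1/A$, which is the scale of the instability.

Our main result is the following. \emph{There are $\varepsilon_0,C>0$ with this property. Let a solution satisfy Eq.~\eqref{data}, and let $e_n(t)\le\varepsilon\le\varepsilon_0$ for all $n$ and $0\le t\le t_1$, where $t_1\le\varepsilon^{-2}$. Then, for every window in $[0,t_1]$ of length $\tau\ge\bar H^{-1/2}$,}
\begin{equation}\label{law}
\Big|\,c_V-2+\frac{3\alpha H}{\omega_*^4}\langle L\rangle\Big|\le C\varepsilon HL_{\max},
\end{equation}
\emph{where $L_{\max}$ is the maximum of $L$ on $[0,t_1]$.}

The statement holds for both band edges and both signs of $\alpha$. When $\varepsilon$ is of order $A^2$, the window can be as short as $A^{-1}$. The law therefore resolves the instability, which develops on the time scale $A^{-2}$, and remains valid up to times of order $A^{-4}$.

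We first collect estimates for polynomial observables, then show that the solution stays near the band edge, and then average Eq.~\eqref{vir}. In Sec.~\ref{apriori} the bound on $e_n$ is deduced from the initial conditions. We use the notation
\begin{equation}
\gamma=\frac{3\alpha}{2\omega_*^4},\qquad S_{\max}=H^2L_{\max}.
\end{equation}

\subsection{Polynomial observables}

Let $\psi=(\Omega^{1/2}u+i\Omega^{-1/2}p)/\sqrt2$, and write $H=H_2+H_4+H_6$ according to degree. Then $H_2=\bar\psi\cdot\Omega\psi$ generates the flow $\dot\psi=-i\Omega\psi$. The phonon number $\mathcal N=\|\psi\|_2^2$ generates $\dot\psi=-i\psi$.

Since $\omega_q$ is smooth and positive, each power of $\Omega$ is a convolution whose kernel is absolutely summable uniformly in $N$. Equation~\eqref{well} gives $u_n^2+p_n^2\le Ce_n$. Hence
\begin{equation}\label{norms}
\|\psi\|_2^2\le CH,\quad \|\psi\|_4^4\le CS,\quad \|\psi\|_\infty^2\le C\varepsilon,\quad
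c\Delta\le\|D\psi\|_2^2\le C\Delta .
\end{equation}

Write $\psi_n=\sum_q\hat\psi(q)e^{iq\cdot n}$. By a \emph{form} of even degree $r$ we mean a polynomial
\begin{equation}\label{form}
F=N\sum_{j=0}^r\ \sum_{q_1+\dots+q_r=0}f_\mu(q_1,\dots,q_r)\,
\hat\psi(q_1)\cdots\hat\psi(q_j)\,\hat{\bar\psi}(q_{j+1})\cdots\hat{\bar\psi}(q_r),
\end{equation}
where $\mu=2j-r$ and wave vectors are added modulo $2\pi$. The coefficients $f_\mu$ are required to be smooth on the torus $q_1+\dots+q_r=0$, independent of $N$, and even under the reversal of all wave vectors. Examples are $\mathcal N$, $H_2$, $H_4$, $H_6$, and the quartic part $S_4$ of $S$. Note that $S=S_4+O(\varepsilon S)$. We need four properties of forms.

(i) \emph{Size.} Expand $f_\mu$ in a Fourier series. Then $F$ becomes an absolutely convergent combination of lattice sums of products of $r$ shifted fields. H\"older's inequality applies to each sum, also if the factors are different fields or the coefficient is not even. By Eq.~\eqref{norms}, $|F|\le CH$ for $r=2$, and $|F|\le C\varepsilon^{r/2-2}S$ for $r\ge4$.

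(ii) \emph{Brackets.} We use the convention $\dot F=\{F,H\}$. The Poisson bracket of forms of degrees $r$ and $r'$ is a form of degree $r+r'-2$, because its coefficients are finite sums of products of the original ones. The coefficients of $\{F,\mathcal N\}$ are $-i\mu f_\mu$. Those of $\{F,H_2\}$ are $-i\Theta_\mu f_\mu$, where
\[
\Theta_\mu=\omega_{q_1}+\dots+\omega_{q_j}-\omega_{q_{j+1}}-\dots-\omega_{q_r}.
\]

(iii) \emph{Absence of resonances.} For $r=2,4$ and $\mu\ne0$ one has $|\Theta_\mu|\ge c$, so division of $f_\mu$ by $\Theta_\mu$ gives a form again. Only the case $r=4$, $\mu=\pm2$ needs a proof. The frequency $\omega_q$ is the Euclidean length of the vector with components $\sqrt{2k}$ and $2\sqrt s\,|\sin(q_a/2)|$. The triangle inequality and $|\sin(x+y)|\le|\sin x|+|\sin y|$ give
\[
\omega_{q_1}+\omega_{q_2}+\omega_{q_3}\ge\sqrt{16k+\omega^2_{q_1+q_2+q_3}}\,,
\]
which proves the claim for every coupling $s$.

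(iv) \emph{Cancellation at the band edge.} Call $f_\mu(q_*,\dots,q_*)$ the edge values of $F$. On the linear mode $u_n=Ae^{iq_*\cdot n}\cos\omega_*t$, the $\mu$th time harmonic of $F$ is proportional to the $\mu$th edge value. \emph{If $r\ge4$ and all edge values vanish, then}
\begin{equation}\label{edge}
|F|\le C\varepsilon^{r/2-1}\Delta .
\end{equation}

To prove this, put $\theta_j=q_j-q_*$, so that $\sum_j\theta_j=0$. Applying $D_a$ to the $j$th factor in Eq.~\eqref{form} multiplies the coefficient by $z_{ja}=e^{i\theta_{ja}}-1$. We claim that
\begin{equation}\label{div}
f_\mu=\sum_{j\ne l}\sum_{a,b}\phi_{jalb}\,z_{ja}z_{lb}
\end{equation}
with smooth functions $\phi_{jalb}$.

Near $\theta=0$ the function $f_\mu$ is even and vanishes at the origin. By Taylor's formula it is a combination of the products $\theta_{ja}\theta_{lb}$ with smooth coefficients. If $j=l$, we replace $\theta_{jb}$ by $-\sum_{l'\ne j}\theta_{l'b}$. Since $\theta_{ja}/z_{ja}$ is smooth near zero, Eq.~\eqref{div} holds there. Away from $\theta=0$ at least two of the $\theta_j$ are nonzero, because their sum vanishes. There we multiply and divide $f_\mu$ by $\sum_{j\ne l}\sum_{a,b}|z_{ja}z_{lb}|^2>0$. A partition of unity gives Eq.~\eqref{div} on the whole torus.

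In each term of Eq.~\eqref{div}, $D$ acts on two different factors. We estimate these two in $\ell^2$ and the others in $\ell^\infty$, and obtain Eq.~\eqref{edge}.

On the linear mode, the quadratic part of $e_n$ equals $\omega_*^2A^2/2$ at all times. Therefore, on this mode,
\begin{equation}\label{mode}
S_4=\tfrac14N\omega_*^4A^4,\qquad
\text{mean of }H_4\text{ over a period}=\tfrac38\alpha NA^4=\gamma S_4 .
\end{equation}

\subsection{Spectral width of the solution}

We now correct $\mathcal N$ to an almost conserved quantity. Let $f_\mu$ be the coefficients of $H_4$. Let $J_4$ be the form with coefficients $\mu f_\mu/\Theta_\mu$ for $\mu\neq0$ and with no $\mu=0$ part. It exists by (iii), and $\{\mathcal N,H_4\}+\{J_4,H_2\}=0$ by (ii). Thus
\[
\frac{d}{dt}(\mathcal N+J_4)=R_6+R_8,
\]
where $R_6$ and $R_8$ are forms of degrees 6 and 8.

The edge value of $R_6$ with $\mu=0$ vanishes. Indeed, the nonlinear lattice has exact periodic solutions $u_n=e^{iq_*\cdot n}x(t)$, and the mean of $R_6+R_8$ over their period is zero. Divide this mean by the sixth power of the amplitude and let the amplitude tend to zero. The result is that $R_6$ has zero mean on the linear mode.

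For $\mu\ne0$ the edge value of $\Theta_\mu$ is $\mu\omega_*\ne0$. We can therefore choose a form $J_6$ of degree 6 with constant coefficients such that all edge values of $R_6+\{J_6,H_2\}$ vanish. The remaining terms in the derivative of $\mathcal N+J_4+J_6$ have degrees 8 and 10. By (i) and (iv),
\begin{equation}\label{Idot}
I=H-\omega_*(\mathcal N+J_4+J_6)\qquad\text{satisfies}\qquad|\dot I|\le C\varepsilon^2(\Delta+S).
\end{equation}

The quadratic part of $I$ is $W=\bar\psi\cdot(\Omega-\omega_*)\psi$. Since $\omega_q^2-\omega_*^2=\sigma s\sum_a|\sigma e^{iq_a}-1|^2$,
\begin{equation}\label{W}
W=\sigma s\,\big\|(\Omega+\omega_*)^{-1/2}D\psi\big\|_2^2,\qquad c\Delta\le\sigma W\le C\Delta .
\end{equation}
The quartic part of $I$ is $H_4-\omega_*J_4$. Its edge values with $\mu\ne0$ vanish by the definition of $J_4$. By Eq.~\eqref{mode}, all its edge values then coincide with those of $\gamma S_4$. Properties (i) and (iv) give
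\begin{equation}\label{I}
I=W+\gamma S+O\big(\varepsilon(\Delta+S)\big).
\end{equation}

For small $\varepsilon_0$, Eqs.~\eqref{data} and \eqref{Idot}--\eqref{I} imply
\[
\Delta(t)\le CS_{\max}+C\varepsilon^2\int_0^t\big[\Delta(t')+S_{\max}\big]dt'.
\]
Since $\varepsilon^2t_1\le1$, Gronwall's inequality yields
\begin{equation}\label{width}
\Delta(t)\le CS_{\max},\qquad 0\le t\le t_1 .
\end{equation}
Substituting this into Eqs.~\eqref{Idot} and \eqref{I}, we also find
\begin{equation}\label{cons}
W(t)+\gamma S(t)=W(0)+\gamma S(0)+O\big((\varepsilon+\varepsilon^2t)S_{\max}\big).
\end{equation}
This is the lattice counterpart of the relation between spectral width and fourth moment in~\cite{Onorato}.

\subsection{Time averaging}

Let $\langle\cdot\rangle_j$ be the average in Eq.~\eqref{cv} with $w$ replaced by its $j$th derivative. Integration by parts gives $\langle\dot F\rangle_j=-\tau^{-1}\langle F\rangle_{j+1}$. We shall use the inequalities
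\begin{equation}\label{tau}
\tau^{-2}\le\bar H\le\varepsilon,\qquad \tau^{-4}H\le\varepsilon\bar HH\le\varepsilon S_{\max}.
\end{equation}

Let $F$ be a quartic form with zero mean on the linear mode. Its $\mu=0$ part is $O(\varepsilon S_{\max})$ by Eqs.~\eqref{edge} and \eqref{width}. By (iii), the rest equals $\{F_1,H_2\}$, where $F_1=\{F_2,H_2\}$ and $F_2$ is a quartic form. By (i), $\{F_l,H_2\}=\dot F_l+O(\varepsilon S)$ for $l=1,2$. Two integrations by parts give
\begin{equation}\label{avg}
\langle F\rangle_j=\tau^{-2}\langle F_2\rangle_{j+2}+O(\varepsilon S_{\max})=O(\varepsilon S_{\max}),\qquad j=0,1 .
\end{equation}
By Eq.~\eqref{mode} this applies to $F=H_4-\gamma S_4$. Since $G=H_4+O(\varepsilon S)$,
\begin{equation}\label{Gavg}
\langle G\rangle=\gamma\langle S\rangle+O(\varepsilon S_{\max}).
\end{equation}

It remains to treat the last term of Eq.~\eqref{vir}. The equations of motion give
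\[
u\cdot p=\dot Y-\tfrac12\,p\cdot\Omega^{-2}\rho(u),\qquad
Y=\tfrac14\big(u\cdot u-p\cdot\Omega^{-2}p\big)=\tfrac12{\rm Re}\,(\psi\cdot\Omega^{-1}\psi).
\]
On the linear mode, the quartic part of $p\cdot\Omega^{-2}\rho(u)$ is proportional to $\sin\omega_*t\cos^3\omega_*t$, so Eq.~\eqref{avg} applies to it. The sixth-order part is $O(\varepsilon S)$. The form $Y$ has no $\mu=0$ part. By (i) and (iii), $Y=\dot Y_1+O(S)$ and $Y_1=\dot Y_2+O(S)$, with quadratic forms $Y_1$ and $Y_2$. Therefore
\begin{equation}\label{bdry}
\Big\langle\frac{d}{dt}(u\cdot p)\Big\rangle=\tau^{-2}\langle Y\rangle_2+O(\varepsilon S_{\max})
=O\big(\tau^{-4}H+\tau^{-2}S_{\max}+\varepsilon S_{\max}\big),
\end{equation}
which is $O(\varepsilon S_{\max})$ by Eq.~\eqref{tau}.

Equations~\eqref{vir}, \eqref{Gavg} and \eqref{bdry} give
\[
\frac{2}{c_V}-1=\gamma H\langle L\rangle+O(\varepsilon HL_{\max}).
\]
Because $HL=S/H\le\varepsilon$, solving for $c_V$ adds only another error $O(\varepsilon HL_{\max})$. This proves Eq.~\eqref{law}.

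\subsection{Bound on the particle energies}
\label{apriori}

For a chain of small total energy the assumption on $e_n$ holds automatically. \emph{If $d=1$, Eq.~\eqref{data} holds and $H$ is small enough, then}
\begin{equation}\label{eps}
e_n(t)\le\varepsilon=C_0(\bar H+H^2)\qquad\text{for }0\le t\le\varepsilon^{-2},
\end{equation}
\emph{with a constant $C_0$.}

Indeed, summing the increments of $|\psi_n|^2$ along the chain gives $\|\psi\|_\infty^2\le\mathcal N/N+2\|\psi\|_2\|D\psi\|_2$. For $H\le1$ it follows that
\begin{equation}\label{sup}
\max_ne_n\le C\big(\bar H+\sqrt{H\Delta}\,\big).
\end{equation}
At $t=0$ we have $\Delta\le BH\max_ne_n$, and so $\max_ne_n\le C(\bar H+H^2)$. As long as $\max_ne_n\le\varepsilon$ and $t\le\varepsilon^{-2}$, Eq.~\eqref{width} gives $\Delta\le C\varepsilon H$. Then Eq.~\eqref{sup} gives $\max_ne_n\le C(C_0^{-1}+C_0^{-1/2})\varepsilon$. We choose $C_0$ so large that both bounds are below $\varepsilon/2$, and then $H$ so small that $\varepsilon\le\varepsilon_0$. Equation~\eqref{eps} follows by continuity in $t$.

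\section{Thermal equilibrium}
\label{Eq}

Let $\mathbb E$ denote the canonical average at the temperature $T$ for which $\mathbb EH=N\bar H$, with $k_{\rm B}=1$. The equilibrium ratio is $c_V^{\rm eq}=\mathbb EH/\mathbb EK=2\bar H/T$. Note that $T\le2\bar H$, since $P\ge0$.

Integration by parts gives $\mathbb E[F\,\partial P/\partial u_n]=T\,\mathbb E[\partial F/\partial u_n]$. Take $F=u_n^{2j-1}$ and sum over $n$. The contribution of the bonds is nonnegative. Hence Eq.~\eqref{well} and translation invariance give $\kappa\,\mathbb Eu_n^{2j}\le(2j-1)T\,\mathbb Eu_n^{2j-2}$, so that $\mathbb Eu_n^{2j}=O(T^j)$.

Next, substitute $u=\Omega^{-2}[\nabla P-\rho(u)]$ for one factor in $u_n^{2j}$. For $T\le1$, integration by parts and H\"older's inequality give
\begin{equation}
\mathbb Eu_n^{2j}=(2j-1)\,gT\,\mathbb Eu_n^{2j-2}+O(T^{j+1}),\qquad g=\frac1N\sum_q\omega_q^{-2}.
\end{equation}
Thus $\mathbb EG=N[3\alpha g^2T^2+O(T^3)]$. The identity $\mathbb E[u\cdot\nabla P]=NT$ means that $\bar H=T-\mathbb EG/N$. Therefore, uniformly in $N$,
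\begin{equation}\label{ceq}
c_V^{\rm eq}=2-6\alpha g^2\bar H+O(\bar H^2).
\end{equation}

Combining Eqs.~\eqref{law} and \eqref{ceq}, we obtain the difference from equilibrium at the same energy:
\begin{equation}\label{diff}
c_V-c_V^{\rm eq}=-\frac{3\alpha\bar H}{\omega_*^4}\Big[N\langle L\rangle-\ell_c+O(\varepsilon NL_{\max})\Big],
\qquad \ell_c=2\omega_*^4g^2 .
\end{equation}
Up to the stated error, the sign changes at $N\langle L\rangle=\ell_c$. For a chain, $g$ equals $(2\pi)^{-1}\int_0^{2\pi}\omega_q^{-2}dq=1/(\omega_{\min}\omega_{\max})$, up to a term exponentially small in $N$ which we omit below. Hence
\begin{equation}\label{lc}
\ell_c=\frac{2\omega_{\max}^2}{\omega_{\min}^2}\quad(\text{zone boundary}),\qquad
\ell_c=\frac{2\omega_{\min}^2}{\omega_{\max}^2}\quad(\Gamma\text{ point}).
\end{equation}

\section{Chaotic discrete breathers. Hard-type anharmonicity}
\label{Hard}

For $\alpha>0$ the unstable mode is the zone-boundary mode. Since $g>\omega_{\max}^{-2}$, one has $\ell_c>2$ in every dimension. For the parameters~\eqref{par}, $\omega_{\min}^2=1$ and $\omega_{\max}^2=5$, so
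\begin{equation}\label{hard}
c_V-c_V^{\rm eq}=-\frac{\bar H}{200}\Big[N\langle L\rangle-10+O(\varepsilon NL_{\max})\Big].
\end{equation}
To leading order $c_V$ is smallest when $L$ is largest, as observed in~\cite{Singh}. However, it falls below the equilibrium value only when $NL$ exceeds 10. We now show that both signs occur in this chain and persist.

Fix $\lambda>0$ and a smooth complex function $\varphi$ of period $\lambda$ with $\overline{|\varphi|^2}=1$, where the long bar denotes the mean over a period. Let $A=\lambda/N\to0$, and take
\begin{equation}\label{env}
u_n(0)+ip_n(0)/\omega_*=(-1)^nA\,\varphi(An)+o(A^2)
\end{equation}
uniformly in $n$. A constant $\varphi$ gives the zone-boundary mode with a small arbitrary perturbation. Put
\[
\ell_0=\overline{|\varphi|^4}-16\,\overline{|\varphi'|^2}.
\]
\emph{If $\ell_0\ge1$, then on any time interval $[0,t_1]$ with $t_1=o(A^{-4})$,}
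\begin{equation}\label{range}
\ell_0-o(1)\le NL(t)\le1+\frac{\lambda^2}{48}+o(1).
\end{equation}

To see this, note that $\bar H=\frac12\omega_*^2A^2[1+o(1)]$, $H=O(A)$ and $\Delta(0)=O(NA^4)$. Thus Eq.~\eqref{data} holds, and Eq.~\eqref{eps} gives $\varepsilon=O(A^2)$ and $\ell(t)\equiv NL(t)=O(1)$. We have $\gamma S=(NA^4/64)[\ell+o(1)]$ and $\ell(0)=\overline{|\varphi|^4}+o(1)$. At $t=0$ the second differences $D^2u$ and $D^2p$ are $o(A^2)$. We may therefore replace $\Omega$ by $\omega_*$ in evaluating Eq.~\eqref{W}, which gives $W(0)=-(NA^4/4)[\overline{|\varphi'|^2}+o(1)]$. Equation~\eqref{cons} becomes
\begin{equation}\label{Wt}
-W(t)=\frac{NA^4}{64}\big[\ell(t)-\ell_0+o(1)\big].
\end{equation}
The lower bound in Eq.~\eqref{range} follows from $W\le0$.

For the upper bound we use an inequality of Gagliardo--Nirenberg type. If $v$ is real, $\lambda$-periodic and $\overline{v^2}=1$, then
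\begin{equation}\label{GN}
\big(\overline{v^4}-1\big)^2\le\frac{\lambda^2}{3}\,\overline{v'^2}.
\end{equation}
Indeed, let $R$ be the primitive of $v^2-1$ with zero mean. It is the convolution of the probability density $v^2/\lambda$ with the periodic sawtooth equal to $\lambda/2-x$ on $(0,\lambda)$. Hence $\overline{R^2}\le\lambda^2/12$. Moreover, $\overline{R^2v^2}=\overline{R^2}$ and $\overline{v^4}-1=-2\,\overline{Rvv'}$. The Cauchy--Schwarz inequality gives Eq.~\eqref{GN}.

Let $v$ interpolate linearly the values $|\psi_n|\sqrt{N/\mathcal N}$ at the points $x=An$. By Eqs.~\eqref{W} and \eqref{width}, $\omega_*\mathcal N=H_2-W=H[1+o(1)]$. Equation~\eqref{W} also gives $\|D\psi\|_2^2\le-2\omega_*W$. Together with Eq.~\eqref{Wt}, this yields
\[
\overline{v'^2}\le\frac{\|D\psi\|_2^2}{A^2\mathcal N}\le\frac{\ell-\ell_0}{16}+o(1).
\]
As $v$ and $\overline{v'^2}$ are bounded, the interpolation changes the second and fourth moments by $o(1)$. Applying Eq.~\eqref{edge} to $S_4-\omega_*^2\sum_n|\psi_n|^4$, we get $\overline{v^4}=\ell+o(1)$, while $\overline{v^2}=1+o(1)$. Now Eq.~\eqref{GN} and $\ell_0\ge1$ give $(\ell-1)^2\le(\lambda^2/48)(\ell-1)+o(1)$. This proves Eq.~\eqref{range}.

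Equations~\eqref{hard} and \eqref{range} have two consequences for small $A$.

First, take $\varphi=\sqrt\lambda\,b$ on one period, where $b$ is a fixed smooth real pulse with compact support and $\int b^2dx=1$. Then $\ell_0=\lambda\int b^4dx-16\int b'^2dx$, which exceeds 10 for large $\lambda$. The energy remains localized, and $c_V<c_V^{\rm eq}$ throughout the time interval.

Second, take the perturbed zone-boundary mode, for which $\ell_0=1$. If $\lambda<12\sqrt3\approx20.8$, then $NL$ stays below 10, and $c_V>c_V^{\rm eq}$ throughout the time interval. According to the linear analysis in~\cite{Singh}, modulations with wavenumbers $Q<A/2$ grow, and the fastest one has $Q=A/\sqrt8$. The mode is thus unstable for $\lambda>4\pi$, and the fastest modulation has $\lambda=4\sqrt2\,\pi\approx17.8$. For this modulation,
\begin{equation}
NL(t)\le1+\frac{2\pi^2}{3}+o(1)<7.6 .
\end{equation}
Hence the pulse train generated by the fastest modulation has a \emph{larger} $c_V$ than thermal equilibrium, for times much longer than the instability time.

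Both examples extend to arbitrarily long chains by periodic repetition, which leaves $\bar H$, $NL$ and $c_V$ unchanged.

\section{Chaotic discrete breathers. Soft-type anharmonicity}
\label{Soft}

For $\alpha<0$ the unstable mode is the $\Gamma$-point mode, and $\ell_c<2$ in every dimension. For the parameters~\eqref{par},
\begin{equation}\label{soft}
c_V-c_V^{\rm eq}=\frac{\bar H}{8}\Big[N\langle L\rangle-\frac25+O(\varepsilon NL_{\max})\Big].
\end{equation}
To leading order $c_V$ is now largest when $L$ is largest. Since $NL\ge1$, it exceeds the equilibrium value whenever $\varepsilon NL_{\max}$ is small. Both facts agree with~\cite{Singh}.

Equation~\eqref{soft} also shows that only part of the excess is caused by localization. The uniform mode, with $NL=1$, already gives the excess $3\bar H/40$. Localization adds $\bar H(N\langle L\rangle-1)/8$. For a long chain with weaker coupling, $s<k/2$, Eq.~\eqref{lc} gives $\ell_c>1$. In that case a finite degree of localization is needed for soft-type anharmonicity as well.

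\section{Discrete breathers of large amplitude}
\label{Large}

We now drop the restrictions on initial conditions and time, and the smallness of $e_n$. The appropriate measure of localization is
\begin{equation}
\Lambda=\frac1H\sum_n\frac{e_n^2}{1+e_n}.
\end{equation}
It reduces to $HL$ when all $e_n$ are small. For large DBs on a cold background it is close to the fraction of the energy that they carry.

For $\alpha>0$ nothing is assumed. For $\alpha<0$ we fix $\xi_0$ with $\xi_0^2<|\alpha|/(2\beta)$ and assume that $|u_n|\le\xi_0$ in the window. With the parameters~\eqref{par} this allows any $\xi_0<\sqrt{15}$, which lies beyond the outer inflection points of $U$. \emph{Then, for every solution and every window,}
\begin{equation}\label{two}
c\langle\Lambda\rangle-\frac C\tau\le{\rm sgn}(\alpha)\Big(\frac2{c_V}-1\Big)\le C\langle\Lambda\rangle+\frac C\tau .
\end{equation}

Let $X=\sum_n(u_n^4+u_n^6)$. Under our assumptions $cX\le{\rm sgn}(\alpha)G\le CX$, and $|u\cdot p|\le CH$. By Eq.~\eqref{vir}, it suffices to compare $\langle X\rangle$ with $H\langle\Lambda\rangle$. Put
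\[
h_n=\frac{p_n^2}2+U(u_n),\qquad \chi_n=\frac{h_n}{1+h_n},\qquad M=\sum_nh_n\chi_n .
\]
We have $h_n\le e_n\le C\max h_{n'}$, where the maximum is over $n$ and its neighbors. The function $x^2/(1+x)$ is increasing, and it grows by at most a factor $C^2$ when $x$ is multiplied by $C\ge1$. Therefore $M\le H\Lambda\le CM$. Also $u_n^4+u_n^6\le C\min(h_n^2,h_n)$, so that $X\le CM$. This gives the upper bound in Eq.~\eqref{two}.

The opposite inequality holds only on average, since at a given instant the energy of a DB may be purely kinetic. Let $y_n=s\sum_{n'\sim n}(u_{n'}-u_n)$. Then $\dot h_n=p_ny_n$, and
\[
\frac{d}{dt}(\chi_nu_np_n)=\chi_n\big(2h_n-4ku_n^2-6\alpha u_n^4-8\beta u_n^6\big)
+u_ny_n\Big[\chi_n+\frac{p_n^2}{(1+h_n)^2}\Big].
\]
The square bracket lies between $0$ and $3\chi_n$. Furthermore,
\[
\chi_n\big(4ku_n^2+3|u_ny_n|\big)\le\chi_n^2+C(u_n^4+y_n^4),\qquad
\chi_n^2\le h_n\chi_n,\qquad \sum_ny_n^4\le CX .
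\]
Summation over $n$ gives
\[
M\le\frac{d}{dt}\sum_n\chi_nu_np_n+CX .
\]
The sum under the derivative is $O(H)$. Hence $\langle M\rangle\le C\langle X\rangle+CH/\tau$, which completes the proof of Eq.~\eqref{two}.

In equilibrium, $|2/c_V^{\rm eq}-1|=|\mathbb EG|/(N\bar H)\le C\bar H$. This follows from Sec.~\ref{Eq} for $\bar H\le1/2$, and from $|G|\le CP$ otherwise. Thus there is a constant $C_1$ such that
\begin{equation}\label{crit}
\langle\Lambda\rangle>C_1\big(\bar H+\tau^{-1}\big)\quad\Longrightarrow\quad
\alpha\,\big(c_V-c_V^{\rm eq}\big)<0 .
\end{equation}
If, on average, a fraction $f$ of the energy belongs to particles with $e_n\ge\eta$, then $\langle\Lambda\rangle\ge f\eta/(1+\eta)$. So the rule of~\cite{Singh} holds for long windows whenever DBs of finite amplitude carry a fixed fraction of the energy and the energy density is low enough. No assumption is needed about the shape of the DBs or the regularity of their motion.

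\section{Conclusions}
\label{Concl}

The correlation between the total to kinetic energy ratio and energy localization, found numerically in~\cite{Singh}, has been turned into the quantitative law~\eqref{law}. The law holds in any dimension and for any coupling, with an error uniform in the lattice size. Comparison with thermal equilibrium gives the threshold $NL=2\omega_*^4g^2$. Above it, localization reduces $c_V$ for hard-type and increases it for soft-type anharmonicity. Below it the signs are reversed, and this happens for the fastest growing modulation of the hard-type chain at small amplitude.

The threshold has a simple origin. By the virial identity, $c_V$ responds to the fourth power of the displacements. At a given energy, zone-boundary phonons have the smallest displacements in the band. They must be concentrated in space before their anharmonic effect exceeds that of thermal phonons. Phonons at the $\Gamma$ point have the largest displacements, so little or no concentration is needed.

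The law~\eqref{law} requires small particle energies and does not describe the final relaxation to equilibrium. In particular, the large DBs in the hard-type simulations of~\cite{Singh} lie outside its range. They are covered by the bounds~\eqref{two}, whose constants we have not optimized, so the size of the effect reported there is not derived here. As in~\cite{Singh}, $c_V$ is an energy ratio and not the derivative of energy with respect to temperature. The proofs use the gap below the phonon band, and lattices without an on-site potential need a separate analysis.

\end{document}
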